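# Which Subdigraph Densities Force Essential Cyclicity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digraph is called essentially cyclic if its Laplacian matrix has a non-real eigenvalue. Agaev and Chebotarev asked for a description of this property in terms of graph topology and found one for rings. We answer their question for arbitrary large digraphs at the level of subdigraph densities. A sequence of digraphs has asymptotically the same densities as a sequence with real Laplacian spectra if and only if the densities of its directed cycles with pendant arcs satisfy an explicit family of linear inequalities. We also show that at least $2^{n(n-1)}\exp(-n^{3/2+o(1)})$ digraphs on $n$ vertices have real Laplacian spectra, whereas symmetry and acyclicity account for only $2^{n^2/2+o(n^2)}$. For independent Gaussian arc weights, the probability of a real Laplacian spectrum is found to be $\exp(-(\frac12+o(1))n^{3/2})$.

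## 1. Introduction

Non-real Laplacian eigenvalues are what make a consensus process on a directed network oscillate. Agaev and Chebotarev [1] called the digraphs that have such eigenvalues *essentially cyclic* and posed the problem of recognizing them from their topology. They solved it for a Hamiltonian cycle supplemented by some arcs of the opposite cycle.

Little is known beyond special families. Yu, Wang, Xue, Song, and Hill [16] exhibited further essentially cyclic families and gave a sufficient condition for a real spectrum. The unweighted digraphs that satisfy it have symmetric strong components. The results of Bordenave, Caputo, and Chafaï [5] imply that almost all digraphs are essentially cyclic. Related work concerns the region containing the Laplacian eigenvalues [2, 6], the adjacency spectra of digraph limits [10], and the number of $(0,1)$-matrices with positive eigenvalues [12].

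These results suggest that a real spectrum requires the directed cycles to be absent or balanced by opposite cycles. We show that the true condition is much weaker. We determine all limits of subdigraph densities that digraphs with real Laplacian spectra can have. They are singled out by linear inequalities on the densities of directed cycles with pendant arcs. Consequently, densities force essential cyclicity only when some eigenvalue has an imaginary part of order $n$. For example, a strongly connected digraph with real spectrum can have the densities of a random tournament.

Real spectra are also much more common than the known families suggest. There are $2^{n^2/2+O(n\log n)}$ digraphs with symmetric strong components, while we construct $2^{n^2-n^{3/2+o(1)}}$ digraphs with real spectra. For Gaussian weights we prove that the exponent $3/2$ is exact and find the constant. This is the Laplacian counterpart of Edelman's theorem [8] that a matrix with independent standard Gaussian entries has real spectrum with probability $2^{-n(n-1)/4}$.

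The difficulty is to make every eigenvalue exactly real while all weights remain equal to 0 or 1. We first do this for a weighted digraph of bounded order, removing its non-real eigenvalues one at a time by means of Chebyshev polynomials. We then replace its vertices by many clusters with slightly different outdegrees and tune a vanishing fraction of the arcs between the clusters.

Section 2 contains the notation and Section 3 the lemmas. The characterization and the enumeration are proved in Section 4, Gaussian weights are treated in Section 5, and Section 6 states what remains open.

## 2. Notation and basic results

Digraphs have no loops or parallel arcs. A *digon* is a pair of opposite arcs. The Laplacian matrix of a digraph $\Gamma$ on $\{1,\dots,n\}$ is $L=D-A$, where $A$ is the adjacency matrix and $D$ is the diagonal matrix of outdegrees. Let $\mathcal R_n$ be the set of such digraphs with real Laplacian spectrum.

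We write $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ for the operator, Frobenius, and trace norms, $\mathbb H$ for the open upper half-plane, and $\|f''\|_\infty$ for $\max_{[0,1]}|f''|$.

Since $L\mathbf 1=0$, the spectrum of $L$ consists of $0$ and the spectrum of the operator induced on $\mathbb R^n/\langle\mathbf 1\rangle$. Adding one constant to the weights of all ordered pairs changes this operator by a scalar. Passing to the complementary digraph replaces its eigenvalues $\lambda$ by $n-\lambda$ (cf. [2]). Hence $0\le\operatorname{Re}\lambda\le n$ by Gershgorin's theorem. It also follows that adding a *universal vertex*, joined to all others by digons, keeps the spectrum real. It makes the digraph strongly connected as well.

Let $t(F,\Gamma)$ be the probability that a random map $V(F)\to V(\Gamma)$ takes arcs to arcs. Let $C(i_1,\dots,i_k)$ be the directed $k$-cycle with $i_j$ pendant arcs leaving its $j$th vertex. For a real polynomial $f=\sum f_px^p$, put
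$$
\Phi_\Gamma(f)=\sum_p f_p\sum_{k=2}^p(-1)^k\,\frac pk\sum_{i_1+\dots+i_k=p-k}t\bigl(C(i_1,\dots,i_k),\Gamma\bigr).\tag{1}
$$
Expanding $\frac{d}{ds}\operatorname{tr}(D-sA)^p=-p\operatorname{tr}A(D-sA)^{p-1}$ in powers of $s$ gives
$$
\Phi_\Gamma(f)=\operatorname{tr}f(L/n)-\operatorname{tr}f(D/n).\tag{2}
$$

We use digraph limits [7, §9]. A *kernel* is a measurable function $W:[0,1]^2\to[0,1]$, and $W^{\mathsf T}(x,y)=W(y,x)$. A symmetric kernel $U$ is *admissible* for $W$ if
$$
\max(0,W+W^{\mathsf T}-1)\le U\le\min(W,W^{\mathsf T}).
$$
The density $t(F;W,U)$ is the integral of the product of $U$ over the digons of $F$ and of $W$ over its other arcs. We define $\Phi_{W,U}$ by (1).

Every sequence of digraphs of growing order has a subsequence whose densities converge to those of some such pair $(W,U)$. The densities are continuous in the cut norm, and hence in $L^1$. Here a digraph is represented by the step functions of its adjacency and digon matrices.

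Let $W$ be a *step kernel*, with steps of measures $\mu_\alpha>0$ and values $p_{\alpha\alpha'}$. Its *degrees* are $d_\alpha=\sum_{\alpha'}p_{\alpha\alpha'}\mu_{\alpha'}$. Put
$$
Q(W)=\operatorname{diag}(d_\alpha)-\bigl(\sqrt{\mu_\alpha}\,p_{\alpha\alpha'}\sqrt{\mu_{\alpha'}}\bigr).
$$
This is the matrix of the operator $h\mapsto\int W(x,y)(h(x)-h(y))\,dy$ on step functions. It does not depend on the values $p_{\alpha\alpha}$. As above, its eigenvalues have real parts in $[0,1]$. Subdividing the steps only adds eigenvalues equal to degrees.

## 3. Auxiliary lemmas

### 3.1. A trace inequality and its converse

The first lemma is in the spirit of Koplienko's second-order trace formula [11].

**Lemma 1.** *Let $\delta$ be the largest imaginary part of an eigenvalue of $L/n$. For every real polynomial $f$,*
$$
|\Phi_\Gamma(f)|\le\frac{|E(\Gamma)|}{2n^2}\|f''\|_\infty+C_f\delta^2,
$$
*where $C_f$ depends only on $f$.*

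**Proof.** Extend $f|_{[0,1]}$ to a function $\tilde f\in C^2(\mathbb R)$ with the same bound on the second derivative. For a Hermitian matrix $S$, the spectral measure of the $i$th basis vector has mean $s_{ii}$ and variance $\sum_{j\ne i}|s_{ij}|^2$. So Taylor's formula gives
$$
\Bigl|\operatorname{tr}\tilde f(S)-\sum_i\tilde f(s_{ii})\Bigr|\le\tfrac12\|f''\|_\infty\sum_{i\ne j}|s_{ij}|^2.\tag{3}
$$
Let $A_+$ and $A_-$ be the symmetric and antisymmetric parts of $A/n$, and take $S=D/n-A_+$. In the standard basis, the last sum in (3) is $\|A_+\|_2^2$.

Now use a unitary basis in which $L/n$ is triangular, with diagonal $(\lambda_j)$. The diagonal of $S$ becomes $(\operatorname{Re}\lambda_j)$, and its other entries have the same moduli as those of $A_-$. The last sum in (3) is then $\|A_-\|_2^2-\sum(\operatorname{Im}\lambda_j)^2$. Therefore
$$
\Bigl|\sum f(\operatorname{Re}\lambda_j)-\operatorname{tr}f(D/n)\Bigr|\le\tfrac12\|f''\|_\infty\Bigl(\frac{|E(\Gamma)|}{n^2}-\sum(\operatorname{Im}\lambda_j)^2\Bigr).
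$$
It remains to use (2), the bound $\sum(\operatorname{Im}\lambda_j)^2\le1$, and the inequality
$$
|\operatorname{Re}f(\lambda_j)-f(\operatorname{Re}\lambda_j)|\le\tfrac12\|f''\|_\infty(\operatorname{Im}\lambda_j)^2+C_f(\operatorname{Im}\lambda_j)^4.\qquad\square
$$

**Lemma 2.** *Let $M_k=D_k-T_k$ be real matrices, where $D_k$ is diagonal with entries in $[0,1]$, $T_k$ has zero diagonal, and $\|T_k\|_2\le1$. Suppose that for some constant $C$ and all real polynomials $f$,*
$$
\limsup_k|\operatorname{tr}f(M_k)-\operatorname{tr}f(D_k)|\le C\|f''\|_\infty.
$$
*Then the largest imaginary part of an eigenvalue of $M_k$ tends to zero.*

**Proof.** Suppose not. Since $\|M_k\|\le2$, along a subsequence some eigenvalues converge to a point $\lambda\in\mathbb H$. By Hadamard's inequality, the functions
$$
h_k(z)=\frac{\det(z-M_k)}{\det(z-D_k)}=\det\bigl(I+(z-D_k)^{-1}T_k\bigr)
$$
are bounded by $\exp\bigl(\frac12\operatorname{dist}(z,[0,1])^{-2}\bigr)$. So a further subsequence converges locally uniformly on $\widehat{\mathbb C}\setminus[0,1]$ to a function $h$ with $h(\infty)=1$ and $h(\lambda)=0$.

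Near infinity, $\log h_k(z)=-\sum_p(\operatorname{tr}M_k^p-\operatorname{tr}D_k^p)/(pz^p)$. Thus $\operatorname{tr}f(M_k)-\operatorname{tr}f(D_k)$ converges for every $f$. By the hypothesis and the Riesz theorem, the limit is $\int f''\,d\nu$ for a finite signed measure $\nu$ on $[0,1]$. Hence
$$
h(z)=\exp\Bigl(-\int(z-x)^{-2}\,d\nu(x)\Bigr)
$$
near infinity, and so everywhere off $[0,1]$. This contradicts $h(\lambda)=0$. $\square$

### 3.2. Removing non-real eigenvalues

For a real matrix $M$, let $s(M)$ be the sum of the imaginary parts of its eigenvalues in $\mathbb H$. The real Schur form of $M$ has $2\times2$ diagonal blocks $\begin{pmatrix}x&b\\-c&x\end{pmatrix}$ with eigenvalues $x\pm\mathrm i\sqrt{bc}$. In each block, delete the off-diagonal entry of smaller modulus. This shows that

(S) *$M$ is within trace-norm distance $s(M)$ of a real matrix with real spectrum.*

We shall only know that $\sum(\operatorname{Im}\lambda)^2$ is small, which does not make $s(M)$ small. To decrease $s(M)$ we use a weighted form of the rooted product [9]. For a real symmetric matrix $B$ and a unit vector $e$, put
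$$
M\circ(B,e)=M\otimes ee^{\mathsf T}+I\otimes B.
$$
For $\zeta=x+\mathrm i\eta\in\mathbb H$, put
$$
\omega_\zeta(z)=x+\eta\cot\frac{\eta}{z-x}.
$$

Let $N$ be even. For $-N/2\le k<N/2$, let $\varphi_k=(k+\frac12)\pi/N$ and $\beta_k=1/(N\sin\varphi_k)$. Define a matrix and two vectors of order $N+1$:
$$
B_N=\operatorname{diag}\bigl(0,(\beta_k)_k\bigr),\qquad e_N=\bigl(0,(|\beta_k|)_k\bigr),\qquad e'_N=\bigl(N^{-1/2},(|\beta_k|\cos\varphi_k)_k\bigr).
$$
With $\sin\varphi=1/(Nz)$, we have
$$
G(z):=e_N^{\mathsf T}(z-B_N)^{-1}e_N=\frac{\tan N\varphi}{\cos\varphi},\qquad
\widetilde G(z):={e'_N}^{\mathsf T}(z-B_N)^{-1}e'_N=\cos\varphi\,\tan N\varphi.\tag{4}
$$
Indeed, $\cos N\varphi$ and $\sin N\varphi/\cos\varphi$ are, up to sign, Chebyshev polynomials of degrees $N$ and $N-1$ in $\sin\varphi$. So the right-hand sides are rational in $z$. Both are asymptotic to $1/z$ at infinity, and their residues at $\beta_k$ are $\beta_k^2$ and $\beta_k^2\cos^2\varphi_k$. The first has no other poles, so $\sum\beta_k^2=1$. The second has one more simple pole, at $0$, with residue $\sum\beta_k^2\sin^2\varphi_k=1/N$. This proves (4).

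In particular, $e_N$ and $e_N'$ are unit vectors, $\|e_N-e'_N\|^2\le2/N$, $\|B_N\|\le1$, and $e_N^{\mathsf T}B_Ne_N=0$. Finally, put
$$
B_{\zeta,N}=\eta B_N+x(I-e_Ne_N^{\mathsf T}),\qquad \omega_{\zeta,N}(z)=x+\eta\big/G\bigl((z-x)/\eta\bigr).
$$
By (4), $\omega_{\zeta,N}\to\omega_\zeta$ locally uniformly on $\mathbb H$ as $N\to\infty$.

**Lemma 3.** *Let $\zeta\in\mathbb H$ be an eigenvalue of a real matrix $M$. There are real matrices $M^{(N)}$ such that:*

1. *$\|M^{(N)}-M\circ(B_{\zeta,N},e_N)\|_1\to0$ as $N\to\infty$;*
2. *$s(M^{(N)})=s(M)-\operatorname{Im}\zeta$;*
3. *if $z\in\mathbb H$ and $\omega_{\zeta,N}(z)$ is an eigenvalue of $M$ other than $\zeta$, then $z$ is an eigenvalue of $M^{(N)}$.*

**Proof.** Write $e=e_N$ and $e'=e'_N$. A real similarity, independent of $N$, makes $M$ block triangular with first block $\begin{pmatrix}x&\eta\\-\eta&x\end{pmatrix}$. Then $M\circ(B_{\zeta,N},e)$ is block triangular too. We obtain $M^{(N)}$ by changing its first block as follows:
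$$
xI+\eta\begin{pmatrix}B_N&ee^{\mathsf T}\\-ee^{\mathsf T}&B_N\end{pmatrix}
\ \longmapsto\
xI+\eta\begin{pmatrix}B_N&ee'^{\mathsf T}\\-e'e^{\mathsf T}&B_N\end{pmatrix}.
$$
The change has trace norm $O(N^{-1/2})$. By Schur's determinant formula and (4), the last block matrix has characteristic polynomial
$$
\det(z-B_N)^2\,(1+G\widetilde G)=\det(z-B_N)^2/\cos^2N\varphi,
$$
which has no non-real zeros.

The other eigenvalues of $M^{(N)}$ are those of the matrices $B_{\zeta,N}+\lambda ee^{\mathsf T}$, where $\lambda$ runs over the remaining eigenvalues of $M$. The imaginary parts of the eigenvalues of such a matrix lie between $0$ and $\operatorname{Im}\lambda$ and add up to $\operatorname{Im}\lambda$. Its characteristic polynomial is $\det(z-B_{\zeta,N})(1-\lambda/\omega_{\zeta,N}(z))$. Items 2 and 3 follow. $\square$

Lemma 3 removes one eigenvalue but splits each of the others into many. We must show that its repeated use nevertheless exhausts $s(M)$. Consider first the limiting maps.

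The map $\omega_\zeta:\mathbb H\to\mathbb H\setminus\{\zeta\}$ is a covering. The partial fraction expansion of the cotangent gives
$$
\sum_{z\in\mathbb H:\ \omega_\zeta(z)=w}\operatorname{Im}z=\operatorname{Im}w\qquad(w\in\mathbb H\setminus\{\zeta\}).\tag{5}
$$
Starting from a finite set $\Lambda_0=\Lambda\subset\mathbb H$, choose for $t=1,2,\dots$ a point $\zeta_t\in\Lambda_{t-1}$ with the largest imaginary part $\eta_t$. Put $\omega_t=\omega_{\zeta_t}$ and $\Lambda_t=\omega_t^{-1}(\Lambda_{t-1})$. By (5), the imaginary parts in each $\Lambda_t$ are summable, so the choice is possible. The process stops if $\Lambda_t$ is empty, which happens only when $|\Lambda|\le1$.

**Lemma 4.** *Let $J\subset\mathbb R$ be a compact interval and let $\gamma>0$. The following holds for all sufficiently small $v>0$. If $\operatorname{Re}\Lambda\subset J$ and $\sum_{\lambda\in\Lambda}(\operatorname{Im}\lambda)^2\le v$, then:*

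1. *$\sum_t\eta_t^2\le v$;*
2. *every $\zeta_t$ is within $\gamma$ of $J$;*
3. *$\sum_t\eta_t=\sum_{\lambda\in\Lambda}\operatorname{Im}\lambda$.*

**Proof.** We may assume that $|\Lambda|\ge2$. Put $\Omega_t=\omega_1\circ\dots\circ\omega_t$, so that $\Lambda_t=\Omega_t^{-1}(\Lambda)$.

1\. By (5), for each $\lambda\in\Lambda$,
$$
\sum_{i\le t:\ \Omega_{i-1}(\zeta_i)=\lambda}\eta_i+\sum_{z:\ \Omega_t(z)=\lambda}\operatorname{Im}z=\operatorname{Im}\lambda.\tag{6}
$$
This gives item 1, and in particular $\eta_t\to0$.

For the other items, call a holomorphic map $\psi$ from a simply connected subdomain of $\mathbb H$ into $\mathbb H$ a *branch of level $t$* if $\Omega_t\circ\psi$ is the identity. A branch of a given level is determined by its value at one point. If it omits $\zeta_{t+1}$, it lifts through $\omega_{t+1}$ to a branch of level $t+1$, and any preimage can be prescribed at one point. A branch of level $t$ can take the value $\zeta_{t+1}$ only at a point of $\Lambda$.

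2\. Let $\mathcal N\subset\mathbb C$ be the closed $\gamma/3$-neighborhood of $J$. For small $v$ it contains $\Lambda$. Near infinity, $\omega_i(z)=z-\eta_i^2/(3z)+O(z^{-2})$. So the local inverse of $\Omega_t$ at infinity continues to a branch $\psi_t$ on $\mathbb H\setminus\mathcal N$.

Put $f(w)=\psi_t(w)-w$. By (5), $-\operatorname{Im}w<\operatorname{Im}f\le0$. Hence $f$ extends by reflection to $\widehat{\mathbb C}\setminus\mathcal N$, and $wf(w)\to\frac13\sum_{i\le t}\eta_i^2\le v$ at infinity.

Let $\phi(z)=z+O(1)$ map the complement of a real segment conformally onto the complement of $\mathcal N$, symmetrically with respect to $\mathbb R$. By the Herglotz representation, $f\circ\phi$ is the Cauchy transform of a positive measure of mass at most $v$ on that segment. Therefore
$$
|\psi_t(w)-w|\le C(J,\gamma)\,v\quad\text{whenever }\operatorname{dist}(w,J)\ge2\gamma/3.\tag{7}
$$
Assume that $C(J,\gamma)v<\gamma/3$. By Rouché's theorem, every $z\in\mathbb H$ with $\operatorname{dist}(z,J)\ge\gamma$ equals $\psi_t(w)$ for some $w\notin\mathcal N$, and necessarily $w\in\mathbb H$. Then $\Omega_t(z)=w\notin\Lambda$, so $z\notin\Lambda_t$.

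3\. An *orbit* of $w\in\mathbb H\setminus\Lambda$ is a sequence with $w_0=w$ and $\omega_t(w_t)=w_{t-1}$. By (5) and Kolmogorov's extension theorem, there is a measure $\nu_w$ on the orbits that gives mass $\operatorname{Im}z$ to the event $w_t=z$, for each $z\in\Omega_t^{-1}(w)$. Its total mass is $\operatorname{Im}w$, and a single orbit has mass $\lim_t\operatorname{Im}w_t$.

We claim that $\nu_w$ is purely atomic. Let $u(w)$ be the total mass of its atoms. On a disc disjoint from $\Lambda$, the orbits are given by sequences of branches. The mass of each orbit is a decreasing limit of positive harmonic functions of $w$, so it is harmonic. Hence $u$ is harmonic on $\mathbb H\setminus\Lambda$, with $0\le u\le\operatorname{Im}w$. It therefore extends harmonically to $\mathbb H$ and equals $c\operatorname{Im}w$ for a constant $c$. By (7), the orbit $(\psi_t(w))$ alone has mass $\operatorname{Im}w-O(1)$ for large $\operatorname{Im}w$. Thus $c=1$, as claimed.

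Now fix $\lambda\in\Lambda$ and a disc in $\mathbb H$ around it that contains no other point of $\Lambda$. By induction on $t$, every $z\in\Omega_t^{-1}(\lambda)$ equals $\psi(\lambda)$ for a branch $\psi$ of level $t$ on this disc. By Harnack's inequality, we can fix $w\ne\lambda$ so close to $\lambda$ that $\operatorname{Im}\psi(w)$ and $\operatorname{Im}\psi(\lambda)$ differ by a factor of at most 2 for all these branches.

Let $O_t$ be the set of orbits of $w$ whose $t$th term is $\psi(w)$ for such a branch of level $t$. The sets $O_t$ decrease, and the second sum in (6) is at most $2\nu_w(O_t)$. An orbit in $\bigcap O_t$ has mass at most $2\eta_{t+1}$ for every $t$, so its mass is zero. Since $\nu_w$ is purely atomic, $\nu_w(O_t)\to0$. Item 3 now follows from (6). $\square$

**Lemma 5.** *For every compact interval $J$ and every $\gamma>0$ there is $v>0$ with the following property. Let $M$ be a real matrix whose non-real eigenvalues have real parts in $J$ and satisfy $\sum(\operatorname{Im}\lambda)^2\le v$. Then for every $\tau>0$ there are a real symmetric matrix $B$, a unit vector $e$, and a real matrix $E$ such that:*

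1. *$\|E\|_1\le\tau$, and $M\circ(B,e)+E$ has real spectrum;*
2. *$\|Be\|\le\gamma$;*
3. *for every $d\in J$, the eigenvalues of $B+d\,ee^{\mathsf T}$ are within $\gamma$ of $J$.*

**Proof.** A perturbation keeps its trace norm when it is tensored with $ee^{\mathsf T}$. So we may make finitely many arbitrarily small perturbations along the way. By first decreasing some imaginary parts slightly in the real Schur form, we may assume that the eigenvalues of $M$ in $\mathbb H$ are simple. Let $\Lambda$ be their set. Apply Lemma 4 with $\gamma/3$, taking $v$ so small that also $2\sqrt{2v}\le\gamma/2$. Choose $T$ with $s(M)-\sum_{t\le T}\eta_t<\tau/2$.

Define finite sets $F_t\subset\Lambda_t$ by $F_T=\varnothing$ and $F_{t-1}=\{\zeta_t\}\cup\omega_t(F_t)$. Suppose that a real matrix $M_{t-1}$ has an eigenvalue near each point of $F_{t-1}$, and let $\zeta'_t=x'_t+\mathrm i\eta'_t$ be the one near $\zeta_t$. Apply Lemma 3 to $\zeta_t'$ with a large $N_t$, and call the result $M_t$. Since $\zeta_t\notin\omega_t(F_t)$, item 3 of Lemma 3 and Rouché's theorem show that $M_t$ has an eigenvalue near each point of $F_t$. Any prescribed accuracy is attained if the accuracy for $M_{t-1}$ is good enough and $N_t$ is large enough.

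Choose the accuracies in decreasing order of $t$. Then, starting from $M_0=M$, choose the $N_t$ in increasing order of $t$. In this way we ensure that
$$
s(M_T)<\tau/2,\qquad \operatorname{dist}(x'_t,J)\le\gamma/2,\qquad\sum\eta_t'^2\le2v,
$$
and that all the perturbations together have trace norm at most $\tau/2$.

Put $P_t=e_{N_t}e_{N_t}^{\mathsf T}$. By (S), item 1 holds with $e=e_{N_1}\otimes\dots\otimes e_{N_T}$ and $B=\sum_t(x'_t\Pi_t+C_t)$, where
$$
\Pi_t=I\otimes(I-P_t)\otimes P_{t+1}\otimes\dots\otimes P_T,\qquad
C_t=\eta_t'\,I\otimes B_{N_t}\otimes P_{t+1}\otimes\dots\otimes P_T.
$$
The $\Pi_t$ are mutually orthogonal projections with sum $I-ee^{\mathsf T}$. Since $P_tB_{N_t}P_t=0$, we have
$$
\sum C_t=\sum\Pi_tC_t+\sum(I-\Pi_t)C_t\Pi_t.
$$
By orthogonality, each sum on the right has norm at most $(\sum\|C_t\|^2)^{1/2}\le\sqrt{2v}$. Hence $\|\sum C_t\|\le\gamma/2$, which gives items 2 and 3. $\square$

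The next lemma turns the matrix of Lemma 5 back into a Laplacian matrix with weights between 0 and 1.

**Lemma 6.** *Suppose that $|\Phi_{W,U}(f)|\le\frac12\|f''\|_\infty$ for all real polynomials $f$. Then $W$ is an $L^1$-limit of step kernels $W'$ with values in $(0,1)$ for which $Q(W')$ has real spectrum.*

**Proof.** *Step 1: discretization.* Let $W_k$ be the average of $W$ over the uniform $2^k\times2^k$ grid, with the diagonal squares set to zero. Then $W_k\to W$ in $L^2$. As in (2), the difference $\operatorname{tr}f(Q(W_k))-\sum f(d_\alpha)$ equals $\Phi_{W_k,W_kW_k^{\mathsf T}}(f)$, where the product of kernels is pointwise. It therefore tends to $\Phi_{W,WW^{\mathsf T}}(f)$.

Only the 2-cycles in (1) involve $U$. With $d(x)=\int W(x,y)\,dy$, this gives
$$
\Phi_{W,WW^{\mathsf T}}(f)-\Phi_{W,U}(f)=\frac12\iint(WW^{\mathsf T}-U)\,\frac{f'(d(x))-f'(d(y))}{d(x)-d(y)}\,dx\,dy.
$$
So Lemma 2 applies with $C=1$, and the eigenvalues $\lambda_j$ of $Q(W_k)$ satisfy $\delta_k:=\max|\operatorname{Im}\lambda_j|\to0$.

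Let $H_k$ be the integral operator with kernel $(W_k^{\mathsf T}-W_k)/2\mathrm i$. The numbers $\operatorname{Im}\lambda_j$ are its diagonal entries in a Schur basis of $Q(W_k)$. Hence for every $l$,
$$
\sum(\operatorname{Im}\lambda_j)^2\le\delta_k\|H_l\|_1+\|H_k\|_2\,\|H_k-H_l\|_2.
$$
Letting first $k$ and then $l$ tend to infinity shows that $\sum(\operatorname{Im}\lambda_j)^2\to0$.

*Step 2: a matrix with real spectrum.* Fix a small $\kappa>0$ and then a much smaller $\theta>0$. For large $k$, Lemma 5 applies to $Q(V)$, where $V=\kappa+(1-2\kappa)W_k$, with
$$
J=[\kappa,1-\kappa],\qquad\gamma=\theta^3,\qquad\tau=\theta^5.
$$
From now on $\mu_\alpha$, $p_{\alpha\alpha'}$, and $d_\alpha$ refer to $V$.

Diagonalize each $B+d_\alpha ee^{\mathsf T}$ orthogonally. Denote its eigenvalues by $d_u$, where $u=(\alpha,i)$. Choose the signs so that the coordinates $e_u$ of $e$ are nonnegative, and put $\mu_u=\mu_\alpha e_u^2$. The matrix given by Lemma 5 becomes
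$$
\widetilde M=\operatorname{diag}(d_u)-\bigl(\sqrt{\mu_u}\,p_{\alpha\alpha'}\sqrt{\mu_{u'}}\bigr)+E.
$$
Every $d_u$ is within $\gamma$ of $J$, and $\sum_u\mu_u(d_u-d_\alpha)^2=\|Be\|^2\le\gamma^2$. The singular value decomposition of $E$ provides numbers $f_u>0$ with $|E_{uu'}|\le f_uf_{u'}$ and $\sum f_u^2\le3\tau$.

Call $u$ *good* if $|d_u-d_\alpha|\le\theta$ and $f_u^2\le\theta\mu_u$, and *bad* otherwise. The bad indices have total mass at most $4\theta^4$. Put $\mu'_u=\mu_u$ for good $u$ and $\mu_u'=(\mu_u+f_u^2)/\theta^2$ for bad $u$. Then $\sum_{u\text{ bad}}\mu_u'\le\theta$. Define $p'$ by
$$
\widetilde M=\operatorname{diag}(d_u)-\bigl(\sqrt{\mu'_u}\,p'_{uu'}\sqrt{\mu'_{u'}}\bigr).
$$
If $u$ and $u'$ are both good, then $|p'_{uu'}-p_{\alpha\alpha'}|\le\theta$. Otherwise $|p'_{uu'}|\le2\theta$, by the Cauchy–Schwarz inequality.

*Step 3: a kernel.* We take the following steps:

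- for each good $u$, one step of mass $\mu_u$ and sign $\sigma=1$;
- for each bad $u$, two steps of mass $\mu'_u/2$ with signs $\sigma=\pm1$;
- one further step $*$ of mass $\sqrt\theta$.

For steps $y$ and $y'$ that come from $u$ and $u'$, put
$$
w(y,y')=\sigma(y)\sigma(y')\,p'_{uu'}+d_u\,\mathbf 1[u\text{ is bad and }u'\text{ is good}].
$$
Put $w(*,\cdot)=0$, and choose $w(y,*)$ so that the degree of $y$ is exactly $d_u$. The two steps of a bad pair cancel in every degree, and the good steps contribute $d_u+O(\theta)$. Hence $w(y,*)=O(\sqrt\theta)$.

The Laplacian operator of $w$ maps into the space of functions vanishing at $*$. In this space the indicator of each bad pair is an eigenvector, with eigenvalue $d_u$. Modulo these indicators, and in the basis of normalized signed indicators, the operator has matrix $\widetilde M$. So its spectrum is real.

The spectrum stays real when we add a constant $O(\sqrt\theta)$ to $w$, which brings all values into $(0,1)$. It also stays real when we divide the masses by their sum, which lies in $[1,1+2\sqrt\theta]$. Place each good step $(\alpha,i)$ inside step $\alpha$ of $V$. The resulting kernel $W'$ is within $O(\sqrt\theta)$ of $V$ in $L^1$. $\square$

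### 3.3. From kernels to unweighted digraphs

We need two probabilistic tools. The first is the matrix Hoeffding inequality [15, Theorem 1.3], applied to symmetric dilations. If $S_i$ are independent centered random matrices of order at most $K$ with $\|S_i\|\le c_i$, then
$$
\mathbb P\Bigl(\Bigl\|\sum S_i\Bigr\|>s\bigl(\textstyle\sum c_i^2\bigr)^{1/2}\Bigr)\le2Ke^{-s^2/8}.\tag{8}
$$
The second is dependent rounding [3, 13], whose proof we recall.

**Lemma 7.** *Let $\bar A$ be a $K\times K$ matrix with entries in $[0,1]$ and integer row sums. There is a random $(0,1)$-matrix $A$ with the same row sums such that $\mathbb EA=\bar A$ and, for all real matrices $T$ and all $s>0$,*
$$
\mathbb P\bigl(|\langle T,A-\bar A\rangle|>s\|T\|_2\bigr)\le2e^{-s^2},\qquad\mathbb P\bigl(\|A-\bar A\|>6\sqrt K\bigr)\le e^{-K}.
$$
*If $\bar A$ is constant, the rows of $A$ may be taken independent and uniform subject to their sums.*

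**Proof.** Treat the rows independently. As long as a row $x$ has two fractional entries, move them in opposite directions, preserving their sum and their expectations, until one of them becomes an integer.

If all $t_j$ have the same sign, the function $\prod(1+x_j(e^{t_j}-1))$ is concave along each move. So the final row $y$ satisfies $\mathbb Ee^{\langle t,y-x\rangle}\le e^{\|t\|^2/8}$, by Hoeffding's lemma. For general $t$, split $t$ by sign and apply the Cauchy–Schwarz inequality to get the bound $e^{\|t\|^2/4}$.

This gives the first inequality. The second follows from it by a union bound over a $1/4$-net of the unit sphere with at most $9^K$ points. For constant $\bar A$, permute each row at random. $\square$

The next lemma is a quantitative form of Bloch's reduction to effective operators [4].

**Lemma 8.** *Let $M$ be a real $m\times m$ block matrix with square blocks of equal size. Let its diagonal blocks be $d_bI$ and its other blocks be $X_{bc}$, where $\|X_{bc}\|\le a$ and $|d_b-d_c|\ge g|b-c|$. Suppose that $\eta:=2a(1+\log m)/g\le1/100$.*

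1. *The spectrum of $M$ is the union of the spectra of real matrices $d_bI+T_b$, where*
$$
T_b=\sum_{c\ne b}\frac{X_{bc}X_{cb}}{d_b-d_c}+\Theta_b,\qquad\|\Theta_b\|\le6a\eta^2.\tag{9}
$$
2. *Change the blocks in a symmetric set $\mathcal F$ of positions, keeping their norms at most $a$. If $\mathcal F$ has at most $\rho$ positions in each row and $|c-e|\ge R$ for all $(c,e)\in\mathcal F$, then each $\Theta_b$ changes by $O(\eta a^2\rho/(gR))$.*

**Proof.** 1. Fix $b$. Put $X_{cc}=0$, $\delta_c=d_b-d_c$, and $\beta=\eta/a$, so that $\sum_{c\ne b}1/|\delta_c|\le\beta$. Consider the equations
$$
Y_c=X_{cb}+Z_c,\qquad Z_c=\sum_{e\ne b}\frac{X_{ce}Y_e}{\delta_e}-\frac{Y_cY_b}{\delta_c}\qquad(1\le c\le m),\tag{10}
$$
where the last fraction is omitted for $c=b$. On the set $\max\|Y_c\|\le2a$ we have $\|Z_c\|\le6a\eta$, and the right-hand side is a contraction with constant $5\eta$. So (10) has a unique solution in this set.

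Put $T_b=Y_b$. Then (9) holds with $\Theta_b=\sum_{c\ne b}X_{bc}Z_c/\delta_c$. The block column $\Omega$ with $\Omega_b=I$ and $\Omega_c=Y_c/\delta_c$ satisfies $M\Omega=\Omega(d_bI+T_b)$. The $m$ spectra obtained in this way are disjoint, so together they exhaust the spectrum of $M$.

2\. Put $\sigma=\rho/(gR)$. If $(c,e)\in\mathcal F$, then $c$ or $e$ is at distance at least $R/2$ from $b$. Therefore
$$
\sum_{c:\ (b,c)\in\mathcal F}\frac1{|\delta_c|}\le\sigma,\qquad\sum_{(c,e)\in\mathcal F;\ c,e\ne b}\frac1{|\delta_c\delta_e|}\le4\beta\sigma.
$$
Denote increments by $\Delta$. Put $S=\sum_{c\ne b}\|\Delta Y_c\|/|\delta_c|$ and $S'=\sum_{c\ne b}\|\Delta Z_c\|/|\delta_c|$. Equations (10) give
$$
S\le2a\sigma+S',\qquad\|\Delta Y_b\|\le4a^2\sigma+aS,\qquad S'\le16a\eta\sigma+3\eta S+2a\beta^2\|\Delta Y_b\|.
$$
Hence $S'=O(a\eta\sigma)$, and $\|\Delta\Theta_b\|\le12a^2\eta\sigma+aS'=O(a^2\eta\sigma)$. $\square$

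Call a step kernel $W'$ *regular* if its values lie in $(0,1)$, its degrees are distinct, and the eigenvalues of $Q(W')$ are real and simple. Fix such a kernel, with its steps numbered by increasing degree. For large $n$, put
$$
\ell=\log n,\quad K=\lfloor\sqrt n\,\ell^{-6}\rfloor,\quad m=\lfloor(n-1)/K\rfloor,\quad g=\lceil\sqrt K\,\ell^8\rceil,\quad a=\sqrt K\,\ell,\quad r=\lceil\ell^{11}\rceil.
$$
Take $m$ *clusters* of $K$ vertices each. Divide them into consecutive *classes* of $m_\alpha\sim\mu_\alpha m$ clusters. For distinct clusters $b$ and $c$ in classes $\alpha$ and $\alpha'$, put
$$
q_{bc}=\lfloor Kp_{\alpha\alpha'}\rfloor+g\,\mathbf 1[\alpha=\alpha'\text{ and }c<b].
$$
We consider digraphs on these $mK$ vertices whose adjacency blocks satisfy $A_{bb}=0$ and $A_{bc}\mathbf 1=q_{bc}\mathbf 1$. Let $P$ be the orthogonal projection of $\mathbb R^K$ onto $\mathbf 1^\perp$.

**Lemma 9.** *Let the pairs $(A_{bc},A_{cb})$, $b<c$, be independent and random, with the above row sums and with $\|PA_{bc}P\|\le a$ for all $b\ne c$. Suppose that the law of each pair is invariant under relabelling the vertices inside either of its clusters. Then there is a non-random set of $O(m\ell^{12})$ pairs with the following property. For large $n$, with probability at least $1/2$, the blocks of these pairs can be changed so that the Laplacian spectrum becomes real.*

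**Proof.** *Step 1: vectors constant on clusters.* These vectors form an invariant subspace of $L$, and so do the vectors constant on classes. On the latter, $L/n$ converges to a matrix similar to $Q(W')$. Since the eigenvalues of $Q(W')$ are real and simple, this restriction has real spectrum for large $n$. On the quotient of the first subspace by the second, $L$ acts on each class as a scalar plus $g$ times the Laplacian of a transitive tournament. These eigenvalues are real as well.

It remains to treat the quotient by the vectors constant on clusters. There $L$ has the form required in Lemma 8, with $d_b=\sum_{c\ne b}q_{bc}$ and with blocks $X_{bc}=-PA_{bc}P$ acting on $\mathbf 1^\perp$. Indeed, $d_b-d_c=g(b-c)$ within a class, while between classes $|d_b-d_c|$ is of order $n\gg gm$. Also $\eta=O(\ell^{-6})$. So it suffices to make the spectrum of every $T_b$ real.

Fix $\kappa>0$ such that $m_\alpha\ge\kappa m$ and $\kappa\le q_{bc}/K\le1-\kappa$ for all large $n$.

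*Step 2: reserved pairs.* We proceed in rounds $R=2r,4r,8r,\dots$, as long as $4R\le\kappa m$. In round $R$, each cluster $b$ *owns* $r$ pairs within its class:

- the pairs $\{b,b+s\}$ with $R<s\le R+r$, if $b$ is in the lower half of the class;
- the pairs $\{b,b-s\}$ with $R+r<s\le R+2r$, otherwise.

The distance $s$ determines the round and which end is the owner, so no pair is used twice. Each cluster lies in at most $3r$ pairs of a round. We *reserve* all these pairs and all pairs with $|b-c|\le r$, which makes $O(m\ell^{12})$ pairs. Initially, we replace each reserved block by a block with the prescribed row sum whose rows are all equal. For such a block, $X_{bc}=0$.

Let $T^*$ be a symmetric operator on $\mathbf 1^\perp$ whose eigenvalues are equally spaced from $-K/(4g\ell^2)$ to $K/(4g\ell^2)$. Let $E_b$ be $T^*$ minus the traceless part of $T_b$. We shall ensure that before round $R$,
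$$
\|E_b\|\le\varepsilon_R:=\frac{Kr}{gR\ell^2}\quad\text{for all }b.\tag{11}
$$

*Step 3: the start.* The expectation of $X_{bc}X_{cb}$ commutes with all permutations of cluster $b$, so it is a scalar. By (8) with $s=\ell$, with probability at least $1/2$ the traceless parts of all the sums in (9) are
$$
O\bigl(\ell a^2/(g\sqrt r)\bigr)=O(K\ell^{-5/2}/g).
$$
Moreover, $\Theta_b=O(K\ell^{-3}/g)$ and $\|T^*\|=\varepsilon_{2r}/2$. So (11) holds for $R=2r$. Fix such an outcome.

*Step 4: a round.* Assume (11). We redraw the pairs of round $R$ independently. For a pair $\{b,c\}$ owned by $b$, first choose $A_{cb}$ with independent uniform rows of sum $q=q_{cb}$. Each row has covariance matrix $vP$, where $v=q(K-q)/(K(K-1))\ge\kappa/2$. Consequently,
$$
\mathbb E\,X_{cb}^{\mathsf T}X_{cb}=(K-1)vP,\qquad\mathbb E\,X_{cb}E_bX_{cb}^{\mathsf T}=v(\operatorname{tr}E_b)P=0.\tag{12}
$$
Put
$$
V=\frac{d_b-d_c}{r(K-1)v}\,E_bX_{cb}^{\mathsf T},
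$$
regarded as a $K\times K$ matrix with $V=PVP$. We have $|d_b-d_c|\le2gR$. So by (11), each entry of $V$ is a centered linear form in $A_{cb}$ whose coefficient vector has length $O(\ell^{-2})$. Likewise $\|V\|=O(\ell^{-2})\|X_{cb}\|$.

By Lemma 7, all entries of $V$ have modulus at most $\kappa$, except with probability $e^{-\Omega(\ell^4)}$. When they do, we obtain $A_{bc}$ by rounding $(q_{bc}/K)\mathbf 1\mathbf 1^{\mathsf T}-V$ according to Lemma 7. The conditional expectation of $X_{bc}$ is then $V$. Both $\|X_{bc}\|$ and $\|X_{cb}\|$ are at most $a$, again except with probability $e^{-\Omega(\ell^4)}$. In the exceptional cases we leave the pair unchanged.

All matrices involved are bounded by a power of $n$. So by (12), up to errors $e^{-\Omega(\ell^4)}$,
$$
\mathbb E\,\frac{X_{bc}X_{cb}}{d_b-d_c}=\frac{E_b}r,\qquad\mathbb E\,\frac{X_{cb}X_{bc}}{d_c-d_b}=0.
$$
Thus, on average, the pair corrects its owner and has no effect on its other cluster. By (8), there is an outcome in which, for every $b$, the sum in (9) increases by
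$$
E_b+O\bigl(\ell\sqrt r\,a^2/(gR)\bigr)=E_b+O(\ell^{-1/2}\varepsilon_R).
$$
By item 2 of Lemma 8, $\Theta_b$ changes by $O(\ell^{-2}\varepsilon_R)$. The implied constants do not depend on $R$. So after the round, (11) holds with $2R$ in place of $R$.

*Step 5: the end.* In the last round $R\ge\kappa m/8$. Since $m/K\sim\ell^{12}$, we end with $\|E_b\|=O(1/(g\ell^3))$. Consecutive eigenvalues of $T^*$ are at least $1/(2g\ell^2)$ apart, so the discs of radius $\|E_b\|$ around them are disjoint. As $T^*$ is symmetric, each disc contains exactly one eigenvalue of the real operator $T^*-E_b$. That eigenvalue equals its own conjugate. Finally, $T_b$ differs from $T^*-E_b$ by a real scalar. $\square$

## 4. Large digraphs with real Laplacian spectra

### 4.1. Their subdigraph densities

**Theorem 1.** *Let $\Gamma_n$ be a digraph on $n$ vertices, where $n$ runs through an infinite set of positive integers. The following statements are equivalent.*

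1. *There are strongly connected digraphs $\Gamma'_n\in\mathcal R_n$ such that $t(F,\Gamma_n)-t(F,\Gamma'_n)\to0$ for every digraph $F$.*
2. *For every real polynomial $f$, the combination (1) of cycle densities satisfies*
$$
\limsup_n|\Phi_{\Gamma_n}(f)|\le\tfrac12\max_{[0,1]}|f''|.
$$
3. *The largest imaginary part of a Laplacian eigenvalue of $\Gamma_n$ is $o(n)$.*

**Proof.** By Lemma 1, each of items 1 and 3 implies item 2. Strong connectivity is not needed for this. By Lemma 2, item 2 implies item 3. It remains to derive item 1 from item 2.

Enumerate all digraphs as $F_1,F_2,\dots$, and measure distance by $\sum_j2^{-j}|t(F_j,\cdot)-t(F_j,\cdot)|$. If item 1 fails, then some subsequence of $(\Gamma_n)$ stays at a fixed positive distance from the strongly connected members of $\mathcal R_n$. We may assume that it converges to a pair $(W,U)$, which then satisfies the hypothesis of Lemma 6. We reach a contradiction by approximating $(W,U)$ to any given accuracy by such members, for all large $n$.

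Take a step kernel $W'$ close to $W$ from Lemma 6. Subdivide its steps so that $U$ is close in $L^1$ to a symmetric step function on them.

We now make $W'$ regular. The matrix $\operatorname{diag}(d_\alpha)-(p_{\alpha\alpha'}\mu_{\alpha'})$ is triangular in a real basis that begins with $\mathbf 1$. Perturb the other diagonal entries of this triangular form so that the eigenvalues become simple. The row sums remain zero, so this amounts to a small change of $W'$. Then perturb the values $p_{\alpha\alpha}$ so that the degrees become distinct. Finally, truncate the step approximation of $U$ to the admissible range for $W'$. This gives an admissible step kernel $U'$ close to $U$.

For each pair of clusters $b<c$, choose sets $S,S'\subset\mathbb Z_K$ of sizes $q_{bc}$ and $q_{cb}$, with $|S\cap S'|/K$ uniformly within $o(1)$ of the corresponding value of $U'$. Apply a random permutation of $\mathbb Z_K$ to both sets. By Lemma 7, we can fix an outcome in which all nontrivial Fourier coefficients of the indicators of $S$, $S'$, and $S\cap S'$ have modulus at most $a$. Put
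$$
A_{bc}(i,j)=\mathbf 1[j-i\in S],\qquad A_{cb}(j,i)=\mathbf 1[j-i\in S'].
$$
Then relabel both clusters at random, independently for each pair.

These blocks satisfy the hypotheses of Lemma 9. Apply that lemma and add $n-mK$ universal vertices, noting that $1\le n-mK\le K$. The result is a strongly connected member of $\mathcal R_n$.

Each unreserved block of its adjacency matrix, and of its digon matrix, is within $a=o(K)$ of a constant block in the operator norm. The remaining entries number $o(n^2)$. So, after the vertices are suitably placed in $[0,1]$, these two matrices converge in the cut norm to $W'$ and $U'$. The densities converge accordingly. $\square$

This answers the question in the title. A digraph that violates one of the inequalities $|\Phi_\Gamma(f)|\le\frac12\|f''\|_\infty$ is essentially cyclic, and in the limit the densities provide no other obstruction to a real spectrum.

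**Corollary of Theorem 1.**

1. *Whether $(W,U)$ is a limit of digraphs with real Laplacian spectra does not depend on the admissible digon kernel $U$.*
2. *There are strongly connected digraphs in $\mathcal R_n$ with $o(n^2)$ digons and $(1+o(1))n^3/24$ directed triangles.*
3. *Every digraph is an induced subdigraph of a strongly connected digraph with real Laplacian spectrum.*

**Proof.** The conclusion of Lemma 6 concerns only $W$, and the above construction allows any admissible $U$. This proves item 1. The constant kernel $1/2$ is regular. Taking $U=0$ gives item 2. Taking $U=1/4$ gives item 3, because then every digraph has positive induced density. $\square$

### 4.2. Their number

**Theorem 2.**

1. *There is an absolute constant $C$ such that for large $n$, at least*
$$
2^{n(n-1)}\exp\bigl(-Cn^{3/2}\log^{22}n\bigr)
$$
*strongly connected digraphs on $\{1,\dots,n\}$ have real Laplacian spectra.*
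2. *Almost every digraph on $n$ vertices can be turned into such a digraph by adding or deleting at most $n^{7/4}\log^{12}n$ arcs.*

**Proof.** 1. Apply Lemma 9 to $W'=1/2$. Take the blocks independent and uniform among the $(0,1)$-matrices that have the prescribed row sums and satisfy $\|PA_{bc}P\|\le a$. Since $|q_{bc}-K/2|\le g+1$, Lemma 7 and Stirling's formula show that each block has at least
$$
\frac12\binom K{q_{bc}}^K\ge2^{K^2}e^{-O(K\ell^{16})}
$$
possible values. There are $m^2-O(m\ell^{12})$ unreserved blocks. At least half of their joint values can be completed to digraphs with real spectra, and different values give different digraphs. Add $n-mK$ universal vertices to each. The logarithm of the number of digraphs obtained is at least
$$
n^2\log2-O(nK\ell^{12})-O(nm\ell^{16})=n^2\log2-O(n^{3/2}\ell^{22}).
$$

2\. The Hamming distance to a fixed set of digraphs is a 1-Lipschitz function of the $n(n-1)$ arc indicators. If the set has measure $e^{-t}$, the bounded differences inequality shows that this distance has mean $O(n\sqrt t)$ and fluctuations $O(n)$. Now use item 1. $\square$

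## 5. On digraphs with Gaussian weights

For Gaussian weights, the probability of a real spectrum can be determined sharply. A common shift of the weights does not affect essential cyclicity, so their mean and their signs play no role.

**Theorem 3.** *Let the arcs of the complete digraph on $n$ vertices have independent standard Gaussian weights. Then its Laplacian spectrum is real with probability*
$$
\exp\bigl(-\tfrac12n^{3/2}+O(n^{11/8})\bigr).
$$

**Proof.** Give the weight matrix $A$ independent standard Gaussian diagonal entries, which cancel in $L$. Put $N=n-1$, and let $P$ now be the projection onto $\mathbf 1^\perp\subset\mathbb R^n$. The vector $A\mathbf 1$ is independent of $AP$. So $L$ acts on $\mathbb R^n/\langle\mathbf 1\rangle$ as $S+G$, where:

- $S$ is the compression to $\mathbf 1^\perp$ of a diagonal matrix $D$ with independent centered Gaussian entries of variance $n$;
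- $G$ is an independent $N\times N$ matrix with independent standard Gaussian entries.

Let $p(S)$ be the conditional probability that $S+G$ has real spectrum. It depends only on the eigenvalues of $S$.

Write $\Lambda=\operatorname{diag}(\lambda_1<\dots<\lambda_N)$ and $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$. Lebesgue measure $\prod_{i\le j}dY_{ij}$ on symmetric matrices $Y=O\Lambda O^{\mathsf T}$ equals $\Delta(\lambda)\,d\lambda\,dO$, for a suitably normalized Haar measure $dO$. Matrices with real spectrum have the form $O(\Lambda+T)O^{\mathsf T}$ with $T$ strictly upper triangular. On them, Lebesgue measure equals $\Delta(\lambda)\,d\lambda\,dT\,dO$ with the same $dO$ [8]. Integrating over $T$ gives
$$
p(S)=\iint\Delta(\lambda)\,\chi(\Lambda-O^{\mathsf T}SO)\,d\lambda\,dO,\qquad
\chi(H)=(2\pi)^{-N(N+1)/4}\exp\Bigl(-\tfrac12\sum_{i\le j}H_{ij}^2\Bigr).\tag{13}
$$
For $S=0$ this gives Edelman's value $2^{-N(N-1)/4}$. From now on $\beta=n^{-1/2}$.

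*Upper bound.* Let $H=\Lambda-O^{\mathsf T}SO$ and $\xi=1+2\beta-\beta^2$. Since $H_{ii}^2\ge2\beta\lambda_iH_{ii}-\beta^2\lambda_i^2$, we have
$$
2\sum_{i\le j}H_{ij}^2\ge\|Y-S\|_2^2+2\beta\langle Y,Y-S\rangle-\beta^2\|Y\|_2^2
=\xi\Bigl\|Y-\frac{1+\beta}\xi S\Bigr\|_2^2-\frac{2\beta^2}\xi\|S\|_2^2.
$$
Integration over $Y$ in (13) yields
$$
p(S)\le2^{N/2}\,\xi^{-N(N+1)/4}\exp\bigl(\|D\|_2^2/(2n\xi)\bigr).
$$
The last factor has expectation $(1-1/\xi)^{-n/2}$. Hence $\mathbb E\,p(S)\le\exp(-\frac12n^{3/2}+O(n\log n))$.

*Lower bound.* Let $h$ be the increasing vector of zeros of the $N$th Hermite polynomial, scaled so that $\|h\|^2=n^{5/2}/2$. It maximizes $\Delta$ among vectors of this length. Its entries are $O(n^{3/4})$, and the gaps between consecutive entries lie between $1/n$ and $\sqrt n$ for large $n$. For these facts, see [14, Chapter VI].

For a large constant $C$, let $\mathcal S$ be the set of increasing vectors $s$ with
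$$
\|s\|^2\le(1+C/n)\|h\|^2,\qquad\max|s_i-h_i|\le4\sqrt n.
$$
By homogeneity, $\Delta(s)\le e^{O(n)}\Delta(h)$ on $\mathcal S$. Substituting $Z=O^{\mathsf T}\operatorname{diag}(s)O$ in (13), we obtain
$$
\int_{\mathcal S}p(\operatorname{diag}s)\,ds=\iint_{\operatorname{spec}Z\in\mathcal S}\frac{\Delta(\lambda)}{\Delta(\operatorname{spec}Z)}\,\chi(\Lambda-Z)\,d\lambda\,dZ.
$$
Restrict the integral to $|\lambda_i-h_i|\le n^{-4}$ and $|Z_{ii}-(1-\beta)h_i|\le n^{-4}$. Require also that the off-diagonal part $Z'$ of $Z$ satisfy $\|Z'\|\le3\sqrt n$ and $\|Z'\|_2^2\le n^2+n^{3/2}$. The Gaussian probability of these two conditions tends to 1.

On this region, $\|Z\|_2^2\le\bigl((1-\beta)^2+2\beta+O(1/n)\bigr)\|h\|^2$. Together with Weyl's inequality, this gives $\operatorname{spec}Z\in\mathcal S$. Moreover, $\Delta(\lambda)\ge\Delta(h)/2$, and the diagonal variables contribute $\exp(-\frac12\beta^2\|h\|^2-O(n\log n))$. Since $\mathcal S$ has volume $e^{O(n\log n)}$, some $s\in\mathcal S$ satisfies
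$$
p(\operatorname{diag}s)\ge\exp\bigl(-\tfrac14n^{3/2}-O(n\log n)\bigr).\tag{14}
$$

The entries of $D$ are within 1 of $(s_1,\dots,s_N,s_N)$ with probability at least $\exp(-\frac14n^{3/2}-O(n\log n))$. The gaps of $s$ are $O(\sqrt n)$ and add up to $O(n^{3/4})$. So on this event, Cauchy's interlacing theorem gives $\|\operatorname{spec}S-s\|^2=O(n^{5/4})$.

Finally, let a set have standard Gaussian measure $e^{-t}$. The conditional mean of $\langle u,\cdot\rangle$ on this set is at most $\|u\|\sqrt{2t}$. By Jensen's inequality, its translate by $u$ therefore has measure at least $\exp(-t-\|u\|\sqrt{2t}-\|u\|^2/2)$. With (14), this gives $p(S)\ge\exp(-\frac14n^{3/2}-O(n^{11/8}))$ on the above event. The lower bound follows. $\square$

## 6. Concluding remarks

1\. Theorem 1 is a complete characterization at the level of densities. It does not decide whether an individual digraph that satisfies the inequalities is essentially cyclic, and it gives no information on sparse digraphs such as the rings of [1]. We do not know whether $\Gamma_n'$ can always be obtained from $\Gamma_n$ by changing $o(n^2)$ arcs. By Theorem 2, this is so for almost all digraphs.

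2\. Theorem 3 suggests that the exponent $3/2$ in Theorem 2 is optimal. We have not proved a matching upper bound for unweighted digraphs. The argument of Section 5 relies on an exact Jacobian and does not apply to discrete weights.
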